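\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ch}{\operatorname{Ch}}
\newcommand{\front}{\operatorname{F}}
\newcommand{\pr}{\mathrel{\pi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}

\begin{document}

\title{Distributional Preferences without Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Echenique, Mekonnen, and Yenmez characterize, under an upper-bound property, the distributional preferences for which greedy choice is path independent for every priority ranking. Their proof uses basis-exchange theorems, Gale's theorem, and matroid quotients. We prove the same equivalence from the definitions. Sufficiency holds because a swap between two cohorts preserves their total weight. Necessity follows from running one priority ranking on two applicant pools. We also give a short direct proof of their axiomatization of the greedy rule, and we derive their characterization of deferred acceptance. No outside theorem is used.

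\medskip
\noindent\textit{Keywords: Path independence, greedy choice, exchange properties, deferred acceptance.}

\medskip
\noindent\textit{JEL Classifications: C78, D47.}
\end{abstract}

\section{Introduction}

A school that cares about the makeup of its class can admit students in two stages. It first finds the best cohorts in the applicant pool, and it then lets individual priorities decide among them. When does this procedure make consistent decisions across pools, whatever the priorities are?

\citet{emy}, henceforth EMY, answer this question in their Theorem~3. Suppose the preference over cohorts has an \emph{upper-bound property}. Then the greedy rule is path independent for all priority rankings exactly when the preference has two exchange properties, called \emph{maximizer} and \emph{coherence}.

Their proof passes through matroid theory. It identifies the best cohorts of a pool with the bases of a matroid, using \citet[Theorem~4.3]{murota}. Sufficiency then rests on the symmetric exchange theorem \citep{brualdi} and the optimality of the greedy basis \citep{gale}. Necessity takes two separate arguments. The one for coherence builds two matroids, uses two lemmas on quotients, and invokes the representation of a rank-one quotient by deletion and contraction \citep[Section~7.3]{oxley}.

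This paper proves the full theorem without these tools. For sufficiency, we weight the students so that the greedy rule picks the heaviest of the best cohorts. If the rule were inconsistent across two pools, a swap between its two choices would produce a second pair of best cohorts with the same total weight, which is impossible. For necessity, we let the rule find the required swap, as in the next example.

\begin{example}\label{ex}
A school has two seats and wants one urban and one rural student. Students $1$ and $3$ are urban, while $2$ and $4$ are rural. We look for a member of $B=\{3,4\}$ who can trade places with student $1$ of $A=\{1,2\}$. Rank the rest of $A$ first, then the members of $B$ who cannot replace student $1$ in $A$, then student $1$, and then those who can. This gives the order $2,4,1,3$.

The greedy rule admits student $1$ from $A\cup B$. Path independence forces it to admit her from $B\cup\{1\}$ as well, so she displaces a member of $B$. Because $B$ is already a best cohort, the displaced student must have lower priority than she does. By the design of the ranking, that student can replace her in $A$.
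\end{example}

The same reasoning works in general, and it yields the maximizer and coherence properties together.

EMY announce two further results in their abstract: three axioms single out the greedy rule (their Theorem~1), and five single out deferred acceptance (their Theorem~5). We prove both. The proof of the path-independence theorem does not depend on either.

\subsection{Related Literature}

The model and the three characterizations are due to EMY, and we know of no proofs other than theirs. We retain their idea of playing the two sides of a swap against each other, and Lemma~\ref{lem:ub} reproves the part of their Proposition~1 that we need. The ranking in Example~\ref{ex} refines the classical test of the greedy algorithm, which EMY apply when no student can serve as a replacement. What we add is to put the possible replacements last and then to shrink the pool to $B$ plus one student. This step replaces the theory of quotients.

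\citet{hkyy} obtain path independence of a two-stage rule from ordinal concavity. \citet{bik} study choice correspondences that are path independent under all tie-breaking weights. They show that ordinal concavity is sufficient and that the chosen sets must form a generalized matroid. We use weights of the form $2^{-k}$, as they do. Ordinal concavity allows one to prescribe a student to be exchanged, whereas EMY's properties only assert that some swap exists. That a swap preserves total weight is a familiar observation in discrete convex analysis; see \citet{murota} and, in polyhedral form, \citet[Proposition~2.1]{fky}.

Two ideas come from matroid theory, although none of its results is used. Singling out the possible replacements of an element is the first step in the usual proof of the theorem of \citet{brualdi}. Claim~\ref{cl:middle} in the Appendix verifies the middle-basis axiom \citep[see][]{white}.

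We claim no novelty for the passage to matching markets. EMY obtain it from a theorem of \citet{diy}. We follow the same reduction to demand sets, and then write out the standard arguments of \citet{gs}, \citet{ab}, and \citet{hm}.

Section~\ref{sec:model} sets up the model, Section~\ref{sec:choice} treats one school, Section~\ref{sec:market} treats markets, and Section~\ref{sec:conclusion} concludes. The Appendix contains the proofs.

\section{Model}\label{sec:model}

\subsection{Setup}

A school with $q\geq1$ seats faces a finite set $\mathcal S$ of students. A \emph{pool} is any subset of $\mathcal S$, and a \emph{cohort} is a subset with exactly $q$ members. We write $A+s$ for $A\cup\{s\}$ and $A-s$ for $A\setminus\{s\}$.

A \emph{priority ranking} $\pi$ orders $\mathcal S$ strictly and linearly, with $a\pr b$ meaning that $a$ is ranked above $b$. The school's \emph{distributional preference} $\succsim$ is a reflexive and transitive relation on $2^{\mathcal S}$, with strict part $\succ$ and symmetric part $\sim$. It may be incomplete.

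\subsection{Frontiers and Choice Axioms}

Among the subsets of a pool $T$ that have size $\min\{q,|T|\}$, those to which no other is strictly preferred form the \emph{frontier} $\front(T)$. It is nonempty by finiteness. A \emph{choice rule} $\ch$ selects from each pool $T$ a subset $\ch(T)$ of at most $q$ students. Each axiom below is required for all pools.

\begin{axiom}[Non-wastefulness]\label{ax:nw}
$|\ch(T)|=\min\{q,|T|\}$.
\end{axiom}

\begin{axiom}[Distributional maximality]
No $C\subseteq T$ with $|C|=|\ch(T)|$ satisfies $C\succ\ch(T)$.
\end{axiom}

\begin{axiom}[Freedom from justified envy]\label{ax:envy}
If $a\in\ch(T)$, $b\in T\setminus\ch(T)$, and $\ch(T)-a+b\succsim\ch(T)$, then $a\pr b$.
\end{axiom}

\begin{axiom}[Path independence]
$\ch(S\cup S')=\ch(\ch(S)\cup S')$.
\end{axiom}

Given $\pi$, call $A$ \emph{admissible in $T$} if $A\in\front(T)$ and $a\pr b$ whenever $a\in A$, $b\in T\setminus A$, and $A-a+b\succsim A$. Axioms~\ref{ax:nw}--\ref{ax:envy} say exactly that $\ch(T)$ is admissible in $T$ for every $T$.

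A rule is \emph{substitutable} if $\ch(T)\cap U\subseteq\ch(U)$ whenever $U\subseteq T$. Since students can be removed one at a time, it is enough to check this for $U=T-z$. The next lemma is a special case of a result of \citet{am}.

\begin{lemma}\label{lem:sub}
A non-wasteful rule is path independent if and only if it is substitutable.
\end{lemma}

\subsection{The Greedy Rule}

EMY's \emph{distributional choice rule} $\ch^\pi$ goes through a pool $T$ from highest to lowest priority. It admits a student if some member of $\front(T)$ contains both her and everyone admitted so far, and it rejects her otherwise.

Give the $k$-th student of $\mathcal S$ under $\pi$ the weight $2^{-k}$, and let the weight of a set be the sum of the weights of its members.

\begin{lemma}\label{lem:weight}
The set $\ch^\pi(T)$ is the unique heaviest member of $\front(T)$, and it is admissible in $T$.
\end{lemma}

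\section{Choice by a Single School}\label{sec:choice}

Call a cohort $A\subseteq T$ \emph{optimal in $T$} if $A\succsim C$ for every cohort $C\subseteq T$. The only role of EMY's first property is to make undominated cohorts optimal.

\begin{definition}
The \textbf{upper-bound property} holds if, for any incomparable cohorts $A$ and $B$, some cohort $C\subseteq A\cup B$ satisfies $C\succ A$ or $C\succ B$.
\end{definition}

\begin{lemma}\label{lem:ub}
Assume the upper-bound property. If $|T|\geq q$, then $\front(T)$ is the set of cohorts optimal in $T$. Hence, if $A$ is optimal in $T$ and $A\subseteq U\subseteq T$, then
\begin{equation}\label{eq:front}
\front(U)=\{C\subseteq U: |C|=q,\ C\sim A\}.
\end{equation}
\end{lemma}

A \emph{swap} for cohorts $A$ and $B$ is a pair $(a,b)$ with $a\in A\setminus B$ and $b\in B\setminus A$ such that
\[
A-a+b\sim A\qquad\text{and}\qquad B-b+a\sim B.
\]

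\begin{definition}\label{def:max}
The \textbf{maximizer property} holds if distinct cohorts $A$ and $B$ have a swap whenever both are optimal in $A\cup B$.
\end{definition}

\begin{theorem}[EMY, Theorem 1]\label{thm:unique}
Under the upper-bound property, the following are equivalent:
\begin{enumerate}[(i),itemsep=0pt]
\item The maximizer property holds.
\item For each ranking $\pi$, the only rule satisfying Axioms~\ref{ax:nw}--\ref{ax:envy} is $\ch^\pi$.
\end{enumerate}
\end{theorem}

The last property concerns pools whose best cohorts become worse when one student leaves.

\begin{definition}\label{def:coh}
The \textbf{coherence property} holds if the following is true for all cohorts $A,B$ and all $z\in A\setminus B$ with $A-z\not\subseteq B$. If $A$ is optimal in $A\cup B$, $B$ is optimal in $(A\cup B)-z$, and $A\succ B$, then $A$ and $B$ have a swap $(a,b)$ with $a\neq z$.\footnote{EMY phrase the hypothesis as follows: $A$ is strictly preferred to the cohorts in $A\cup B$ that omit $z$ and weakly preferred to those that contain $z$, and $B$ is optimal in $(A\cup B)-z$. The two phrasings are equivalent by transitivity, since $B$ omits $z$.}
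\end{definition}

The main result is the equivalence of (i) and (ii) below. Statement (iii) is a single exchange condition through which our proof passes.

\begin{theorem}[EMY, Theorem 3, with (iii) added]\label{thm:pi}
Under the upper-bound property, the following are equivalent:
\begin{enumerate}[(i),itemsep=0pt]
\item The maximizer and coherence properties hold.
\item For each ranking $\pi$, the rule $\ch^\pi$ is path independent.
\item For all cohorts $A,B$ and all $a\in A\setminus B$, if $A$ is optimal in $A\cup B$ and $B$ is optimal in $B+a$, then $(a,b)$ is a swap for some $b$.
\end{enumerate}
\end{theorem}

\section{Matching Markets}\label{sec:market}

Now let there be finitely many schools $c$, each with its own $q_c$, $\pi_c$, and $\succsim_c$, and write $\ch_c$ for the greedy rule of $c$. Student $s$ has a strict ranking $P_s$ of the schools and the outside option $\varnothing$, with weak version $R_s$. The schools above $\varnothing$ are \emph{acceptable} to her. A \emph{matching} $\mu$ sends each student to a school or to $\varnothing$, with $|\mu^{-1}(c)|\leq q_c$ for all $c$. The \emph{demand set} of $c$ is $D_c(\mu)=\{s:c\mathrel{R_s}\mu(s)\}$. The matching is
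\begin{itemize}[itemsep=0pt]
\item \emph{individually rational} if $\mu(s)\mathrel{R_s}\varnothing$ for all $s$;
\item \emph{non-wasteful} if $|\mu^{-1}(c)|=q_c$ whenever $c\mathrel{P_s}\mu(s)$ for some $s$;
\item \emph{distributionally maximal} if, for each $c$, no $C\subseteq D_c(\mu)$ of size $|\mu^{-1}(c)|$ satisfies $C\succ_c\mu^{-1}(c)$;
\item \emph{free of justified envy} if $a\mathrel{\pi_c}b$ whenever $\mu(a)=c$, $c\mathrel{P_b}\mu(b)$, and $\mu^{-1}(c)-a+b\succsim_c\mu^{-1}(c)$.
\end{itemize}

A \emph{mechanism} $\phi$ assigns a matching to each profile $P$, and it has one of these four properties if all its outcomes do. It is \emph{strategy-proof} if $\phi_s(P)\mathrel{R_s}\phi_s(P_s',P_{-s})$ for all $P$, $s$, and $P'_s$.

In each round of \emph{deferred acceptance}, every student who is not being held proposes to her best acceptable school that has not rejected her, if one remains. School $c$ applies $\ch_c$ to its new proposers together with the students it holds, keeps those chosen, and rejects the rest. The first round without a rejection determines the matching.

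\begin{theorem}[EMY, Theorem 5]\label{thm:da}
Let every $\succsim_c$ have the upper-bound, maximizer, and coherence properties. Then deferred acceptance is strategy-proof and has the four properties above, and it is the only such mechanism.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}

EMY's characterizations quantify over all priority rankings. Choosing the ranking well lets the greedy rule construct the swaps that would otherwise have to come from matroid theory.

The matroid structure is then a consequence of the argument. In the proof of Theorem~\ref{thm:unique}, the student $a\in A\setminus B$ is arbitrary. Under the upper-bound and maximizer properties, every frontier therefore satisfies the symmetric basis-exchange axiom.

\appendix
\section*{Appendix}

\subsection*{Appendix A. Proofs of Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Let $\ch$ be path independent and $U\subseteq T$. Then $\ch(T)=\ch(\ch(U)\cup(T\setminus U))$ is a subset of $\ch(U)\cup(T\setminus U)$, so $\ch(T)\cap U\subseteq\ch(U)$.

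Conversely, let $\ch$ be substitutable, and put $T=S\cup S'$ and $U=\ch(S)\cup S'$. From $\ch(T)\cap S\subseteq\ch(S)$ we get $\ch(T)\subseteq U$, and hence $\ch(T)\subseteq\ch(U)$. Non-wastefulness gives $|\ch(U)|\leq|\ch(T)|$, so the two sets are equal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
By construction, $G=\ch^\pi(T)$ lies in some $A\in\front(T)$. Every student of $A$ is then admitted at her turn, so $G=A$. Let $B$ be another member of $\front(T)$, and let $s$ be the highest-ranked student in exactly one of $G$ and $B$. Everyone admitted before $s$ belongs to $B$, so if $s$ were in $B$ she would have been admitted. Thus $s\in G\setminus B$. She outweighs all lower-ranked students together, so $G$ is heavier than $B$.

If $a\in G$, $b\in T\setminus G$, and $G-a+b\succsim G$, then $G-a+b\in\front(T)$ by transitivity. This set is therefore lighter than $G$, which means $a\pr b$.
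\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ub}]
Optimal cohorts are undominated. Conversely, let $A\in\front(T)$ and let $C\subseteq T$ be a cohort. By finiteness, some $B\in\front(T)$ satisfies $B\succsim C$. Neither $A$ nor $B$ is dominated within $A\cup B$, so they are comparable by the upper-bound property. As $B\not\succ A$, we have $A\succsim B\succsim C$.

For \eqref{eq:front}, note that $A$ remains optimal in $U$, so the cohorts optimal in $U$ are those indifferent to $A$.
\end{proof}

\subsection*{Appendix B. Proofs of Theorems}

By Lemma~\ref{lem:ub}, we may treat frontier cohorts and optimal cohorts as the same.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The three axioms constrain each pool separately. By Lemma~\ref{lem:weight}, statement (ii) therefore says that $\ch^\pi(T)$ is the only admissible set in $T$, for all $\pi$ and $T$.

\medskip\noindent\textbf{(i)$\Rightarrow$(ii).}
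Suppose that $A\neq B$ are admissible in $T$. Then $|T|>q$, and both are optimal in $A\cup B$, so they have a swap $(a,b)$. Admissibility of $A$ gives $a\pr b$ and admissibility of $B$ gives $b\pr a$, a contradiction.

\medskip\noindent\textbf{(ii)$\Rightarrow$(i).}
Let $A\neq B$ be cohorts optimal in $T=A\cup B$.

\begin{claim}\label{cl:middle}
Let $I\subseteq U\subseteq T$. If some member of $\front(T)$ contains $I$ and some member lies in $U$, then a single member does both.
\end{claim}

To see this, let $\pi$ rank $I$ first and $U\setminus I$ next. The set $\ch^\pi(U)$ belongs to $\front(T)$ by \eqref{eq:front}. It is admissible in $U$ and its members outrank everyone outside $U$, so it is admissible in $T$. By (ii) it equals $\ch^\pi(T)$. That set contains $I$, because $I$ is considered first and lies in a member of $\front(T)$. This proves the claim.

Fix $a\in A\setminus B$, and put
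\[
X=\{b\in B\setminus A: A-a+b\sim A\},\qquad Y=B\setminus X.
\]
No member of $\front(T)$ lies in $(A-a)\cup Y$. Otherwise the claim with $I=A-a$ would give a member $A-a+b$ with $b\in Y\setminus A$, although such a $b$ belongs to $X$. Hence the member supplied by the claim for $I=Y$ and $U=A\cup Y$ contains $a$. We may therefore apply the claim to $I=Y+a$ and $U=B+a$. It gives $B-b+a\in\front(T)$ for some $b\in X$, and $(a,b)$ is a swap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]\

\noindent\textbf{(i)$\Rightarrow$(ii).}
Fix $\pi$, a pool $T$, and $z\in T$. Put $A=\ch^\pi(T)$ and $B=\ch^\pi(T-z)$. By Lemma~\ref{lem:sub}, it suffices to show that $A-z\subseteq B$. Suppose not. Then $|T|>q$, so $A$ and $B$ are distinct cohorts, optimal in $T$ and $T-z$ respectively, and $A\succsim B$.

If $A\sim B$, the maximizer property gives a swap $(a,b)$. If $A\succ B$, then $z\in A$ because $B$ is optimal in $T-z$, and coherence gives a swap $(a,b)$ with $a\neq z$. In particular, $a=z$ can occur only when $A\sim B$. By \eqref{eq:front}, the set $\front(T)\times\front(T-z)$ therefore contains the pair
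\[
\begin{cases}
(A-a+b,\ B-b+a)&\text{if }a\neq z,\\
(B-b+z,\ A-z+b)&\text{if }a=z.
\end{cases}
\]
This pair differs from $(A,B)$: in the first case $A-a+b\neq A$, and in the second $A-z+b\neq B$ because $A-z\not\subseteq B$. Yet it has the same total weight as $(A,B)$. This contradicts Lemma~\ref{lem:weight}, by which $(A,B)$ is the unique heaviest pair in $\front(T)\times\front(T-z)$.

\medskip\noindent\textbf{(ii)$\Rightarrow$(iii).}
Take $A$, $B$, and $a$ as in (iii), and let $X=\{b\in B\setminus A:A-a+b\sim A\}$. Let $\pi$ rank the students in the blocks
\[
A-a,\qquad B\setminus(A\cup X),\qquad \{a\},\qquad\text{everyone else},
\]
from highest to lowest. In the pool $A\cup B$, the greedy rule admits all of $A-a$. It rejects each $b$ in the second block, since the cohort $A-a+b$ is not in $\front(A\cup B)$ by \eqref{eq:front}. It then admits $a$.

By Lemma~\ref{lem:sub}, $a$ is also chosen from the smaller pool $B+a$. Thus $\ch^\pi(B+a)=B-b+a$ for some $b\in B$. Since $B$ is optimal in $B+a$, we have $B-b+a\sim B$, and admissibility of $B-b+a$ gives $a\pr b$. The only members of $B$ ranked below $a$ are those in $X$. Hence $b\in X$, and $(a,b)$ is a swap.

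\medskip\noindent\textbf{(iii)$\Rightarrow$(i).}
In Definition~\ref{def:max}, take any $a\in A\setminus B$. In Definition~\ref{def:coh}, take any $a\in(A-z)\setminus B$. In both cases $A$ is optimal in $A\cup B$ and $B$ is optimal in a pool containing $B+a$, so (iii) supplies the required swap.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:da}]
Call $\nu$ \emph{stable} if it is individually rational and $\nu^{-1}(c)=\ch_c(D_c(\nu))$ for all $c$. Non-wastefulness of $\nu$ means that $|\nu^{-1}(c)|=\min\{q_c,|D_c(\nu)|\}$ for all $c$. Together with distributional maximality and freedom from justified envy, it says that each $\nu^{-1}(c)$ is admissible in $D_c(\nu)$. By Theorem~\ref{thm:unique}, the four properties are thus equivalent to stability.

By Theorem~\ref{thm:pi}, each $\ch_c$ is path independent. It is therefore substitutable, and
\begin{equation}\label{eq:irs}
\ch_c(T)\subseteq U\subseteq T\quad\Longrightarrow\quad \ch_c(U)=\ch_c(\ch_c(T)\cup U)=\ch_c(T).
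\end{equation}
Fix a profile $P$, and let $\mu$ be the outcome of deferred acceptance.

\medskip\noindent\textit{Step 1: $\mu$ is stable.}
Students propose only to acceptable schools. By path independence, $c$ always holds its choice from all who have proposed to it so far. At the end, these proposers form $D_c(\mu)$.

\medskip\noindent\textit{Step 2: If $\nu$ is stable, then $\mu(s)\mathrel{R_s}\nu(s)$ for all $s$, and $\mu$ and $\nu$ leave the same students unmatched.}
Suppose that some student $s$ is rejected by $c=\nu(s)$, and take the first round in which this happens to anyone. No student in that round's pool at $c$ was rejected earlier by her school under $\nu$, so the pool lies in $D_c(\nu)$. As $s\in\ch_c(D_c(\nu))$, her rejection violates substitutability. This proves the first assertion.

It follows that everyone matched under $\nu$ is matched under $\mu$. It also follows that $D_c(\mu)\subseteq D_c(\nu)$, so that $|\mu^{-1}(c)|\leq|\nu^{-1}(c)|$ for all $c$. These two facts give the second assertion.

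\medskip\noindent\textit{Step 3: Reporting one school.}
Fix $s$, and obtain $P^c$ from $P$ by making $c$ her only acceptable school. Suppose that a matching stable at some $(P'_s,P_{-s})$ assigns $s$ to $c$. Passing to $P^c$ only removes her from the demand sets of schools that do not choose her, so the matching remains stable by \eqref{eq:irs}. By Step~2 applied to $P^c$, every matching stable at $P^c$ then assigns $s$ to $c$.

\medskip\noindent\textit{Step 4: Strategy-proofness.}
Suppose that some report gives $s$ a school $c\mathrel{P_s}\mu(s)$. Let $\nu$ be the outcome when she instead reports her true ranking with $\varnothing$ moved up to just below $c$. If $\nu(s)=\varnothing$, then $\nu$ is stable at $P^c$ by \eqref{eq:irs}, contrary to Step~3. Otherwise $\nu(s)\mathrel{R_s}c$, and restoring $P_s$ changes no demand set. Then $\nu$ is stable at $P$, contrary to Step~2.

\medskip\noindent\textit{Step 5: Uniqueness.}
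Let $\phi$ always select a stable matching, and suppose that $\phi_s(P)\neq\mu(s)$. By Step~2, $c=\mu(s)$ is a school that $s$ strictly prefers to $\phi_s(P)$. By Step~3, $\phi_s(P^c)=c$. Hence $\phi$ is not strategy-proof.
\end{proof}

\end{document}
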